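# Disordered one-dimensional Bose-Fermi mixtures: Composite and puddle glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-disorder ground states of an incommensurate one-dimensional Bose-Fermi mixture, including the region where the homogeneous liquid is unstable. Two mechanisms change the accepted phase diagram. First, disorder can pin an integer combination of the two density waves and leave a superfluid in which the two currents are locked. We classify these composite glasses and show that the phase does not depend on the relative strengths of the backscattering processes. Second, the mixture separates before its sound velocity vanishes. Disorder then breaks it into puddles and produces a Bose-Fermi glass at arbitrarily large bosonic Luttinger parameter. We obtain closed-form phase diagrams at weak and at strong coupling. We also show that, for the tight tubes considered previously, the Luttinger liquid predicted for a $^{87}$Rb-$^{40}$K mixture is not an equilibrium state.

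---

*Introduction.* A weak random potential localizes a one-component quantum liquid in one dimension (1D) when its Luttinger parameter is below $3/2$ [1]. For mixtures, the reference result is due to Crépin, Zaránd and Simon (CZS) [2,3]. They started from a homogeneous two-component Luttinger liquid (LL) and let the disorder backscatter each species separately. They found three phases: the LL, an Anderson glass of fermions with superfluid bosons (AG+SFB), and a fully localized Bose-Fermi glass (BFG). Their BFG requires a bosonic Luttinger parameter $K_b<3/2$. Their LL runs along the line where a sound velocity vanishes, and beyond that line they make no prediction. It was later argued that interchannel coupling destroys partially localized phases such as AG+SFB [4].

Two ingredients are missing from this picture, and both are familiar in other settings. The first is multiparticle backscattering. It locks commensurate mixtures [5], limits the stability of multichannel metals [6], and matters for a single impurity [7]. It also produces localized or current-locked states in ladders, helical edges and wires [8]. The second is that the clean mixture separates through a first-order transition [9]. Disorder rounds such transitions in 1D [10], and the resulting domains can act as weak links of the kind known from strongly disordered bosons [11].

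Here we include both ingredients. We first give the phase of any homogeneous mixture in terms of its clean stiffness and compressibility matrices, Eq. (5). We then show that a species missing from one of two coexisting phases is localized by arbitrarily weak disorder, whatever its Luttinger parameter. Table I summarizes the outcome in the two limits where the clean Hamiltonian is under control.

| Coupling | Range | Ground state |
|---|---|---|
| weak | $g^2<g_c^2$, $X_f<3$ | AG+SFB |
| weak | $g^2<g_c^2$, $X_f>3$ | LL |
| weak | $g^2>g_c^2$, $y>y_*$ | AG+SFB, fermions in puddles |
| weak | $g^2>g_c^2$, $y<y_*$ | puddle BFG |
| strong | $0<r<3/2$ | BFG |
| strong | $3/2<r<2$ | composite glass $\mathrm G_{(1,1)}$ |
| strong | $r>2$ | puddle BFG |

**Table I.** Phases for vanishing disorder strength. At weak coupling ($K_b\gg1$), $g$ is the dimensionless Bose-Fermi coupling and $y=U_b\rho_b/(|U|\rho_f)$. The boundaries $X_f$, $g_c$ and $y_*$ are given in Eqs. (6), (11) and (12). CZS have no BFG in this limit, and their homogeneous phases extend to $g^2=1>g_c^2$. At strong coupling, $r=U/U_b$, the masses are equal and the densities nearly equal. The CZS criterion gives an LL in place of $\mathrm G_{(1,1)}$.

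*Model.* We use the Hamiltonian of Ref. [2], with $\hbar=1$:

$$
H=\int dx\Big[\sum_{\alpha=f,b}\psi_\alpha^\dagger\Big(-\frac{\partial_x^2}{2m_\alpha}+V_\alpha\Big)\psi_\alpha+\frac{U_b}{2}:\!\rho_b^2\!:+\,U\rho_f\rho_b\Big].
\tag{1}
$$

Here $U_b>0$, $V_\alpha=\zeta_\alpha V$, and $V$ is Gaussian white noise of strength $D$. The densities are incommensurate and the temperature is zero. We let $D\to0$ before taking any limit in the couplings, and we exclude the phase boundaries themselves.

If the clean ground state is homogeneous, its long-wavelength action for $\phi=(\phi_f,\phi_b)$ is

$$
S_0=\frac1{2\pi}\int dx\,d\tau\,\big[\partial_\tau\phi\cdot A\,\partial_\tau\phi+\partial_x\phi\cdot B\,\partial_x\phi\big].
\tag{2}
$$

The matrix $A^{-1}/\pi$ is the superfluid stiffness, and $\pi B$ is the Hessian of the energy density $e(\rho_f,\rho_b)$. We allow any positive definite $A$ and $B$. CZS work to first order in $U$, where

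$$
A=\mathrm{diag}\Big(\frac1{K_fv_f},\frac1{K_bv_b}\Big),\qquad B_{\alpha\alpha}=\frac{v_\alpha}{K_\alpha},\qquad B_{fb}=\frac U\pi ,
$$

with $K_f=1$ for Eq. (1). In that case we write $g=(U/\pi)\sqrt{K_fK_b/v_fv_b}$, $t=v_f/v_b$ and $s=\sqrt{1-g^2}$.

Forward scattering is removed by a shift of $\phi$. What remains is $\sum_k\xi_k(x)e^{2ik\cdot\phi}+\mathrm{h.c.}$, where $k=(k_f,k_b)$ runs over integer vectors and $\xi_k$ is random with variance $D_k$. CZS keep only $k=(1,0)$ and $(0,1)$. No symmetry forbids the other harmonics, and operator products of these two generate them when $U\neq0$. For instance, $D_{(1,\pm1)}$ appears at order $D_{(1,0)}D_{(0,1)}$.

*Renormalization group* (RG). The following argument holds for any number $N$ of species. Suppose that $\phi$ fluctuates only within a subspace $W\subset\mathbb R^N$. Integrating the propagator of Eq. (2) over a shell in the $(\omega,q)$ plane gives the scaling dimension of $e^{2ik\cdot\phi}$:

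$$
\Delta_W(k)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\max_{w\in W}\big[2k\cdot w-w\cdot C_\vartheta w\big],\qquad C_\vartheta=A\cos^2\vartheta+B\sin^2\vartheta .
\tag{3}
$$

The maximum is the quadratic form of the inverse of $C_\vartheta$ restricted to $W$. Written this way, $\Delta_W$ can only decrease when $W$ shrinks. We set $X(k)=2\Delta_{\mathbb R^N}(k)$, so that the CZS exponents are $X_f=X(1,0)$ and $X_b=X(0,1)$.

The lowest-order flow is that of Ref. [1]:

$$
\frac{dD_k}{dl}=[3-X(k)]D_k,\qquad \frac{dA}{dl}=\sum_kc_kD_k\,kk^{T},\qquad \frac{dB}{dl}=0,
\tag{4}
$$

with $c_k>0$. As in Refs. [1–3], a relevant harmonic pins its field $\eta=k\cdot\phi$. This means that the dynamical propagator of $\eta$ stays bounded at small $q$ and $\omega$.

Pinning $\eta$ leaves the action on $W=k^\perp$ at its bare value, for two reasons. The pinning potential does not contain the fields in $W$, so it cannot renormalize their gradient terms. These fields couple to $\eta$ through terms with two derivatives, so integrating out $\eta$ produces only terms with four or more. The remaining harmonics therefore have dimensions $\Delta_W$, and the procedure can be repeated.

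Call $W$ *stable* if $\Delta_W(k)>3/2$ for every integer $k$ not orthogonal to $W$. Start from $W=\mathbb R^N$, and replace $W$ by $W\cap k^\perp$ whenever such a $k$ has $\Delta_W(k)<3/2$. After at most $N$ steps we reach a stable subspace.

*The final subspace does not depend on the order of the steps.* Let $W_*\subset W$ be stable, and let $\Delta_W(k)<3/2$. Then $\Delta_{W_*}(k)\le\Delta_W(k)<3/2$, so stability forces $k\perp W_*$. Hence $W_*\subset W\cap k^\perp$. By induction the endpoint contains every stable subspace. Since it is itself stable, it is unique.

The phase is thus independent of the ratios of the $D_k$. The same monotonicity shows that harmonics left unpinned at the end were irrelevant at every stage. Their effect on $A$ therefore vanishes as $D\to0$.

For two species, let $k$ have coprime entries and set $u=(k_b,-k_f)$. On the line $W=\mathbb Ru$, Eq. (3) gives $\Delta_W(k')=(k'\cdot u)^2K_k$, where

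$$
K_k=\big[(u\cdot Au)(u\cdot Bu)\big]^{-1/2}.
$$

Some integer $k'$ has $k'\cdot u=1$, so this line is stable precisely when $K_k>3/2$. The homogeneous mixture therefore has the following phases:

$$
\begin{array}{ll}
\text{LL} & \text{if } X(k)>3 \text{ for all } k\neq0,\\
\mathrm G_k & \text{if } X(k)<3 \text{ and } K_k>3/2,\\
\text{BFG} & \text{otherwise.}
\end{array}
\tag{5}
$$

In $\mathrm G_k$ the field $k\cdot\phi$ is localized, and a single superfluid mode survives with Luttinger parameter $K_k$.

The phase $\mathrm G_{(1,0)}$ is AG+SFB. It survives the feedback in Eq. (4), because adding any positive multiple of $kk^T$ to $A$ leaves $K_k$ unchanged. The bound $X(k')\ge2K_k$ for $k'\nparallel k$ thus holds however large $D_k$ becomes. The instability reported in Ref. [4] comes from equations linearized in the shift of $A$, and it persists only where $K_k<3/2$.

When $k_fk_b\neq0$, we call $\mathrm G_k$ a *composite glass*. The same bound then gives $X_f,X_b>3$. Every composite glass therefore lies in the region that the CZS criterion assigns to the LL.

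For the CZS matrices, Appendix A gives

$$
X(k)=2\,\frac{K_fk_f^2(1+ts)+K_bk_b^2(t+s)-2gk_fk_b\sqrt{K_fK_bt}}{s\sqrt{1+2ts+t^2}} .
\tag{6}
$$

It also proves that a composite glass $\mathrm G_k$ occurs for some $t$ and $g$ if and only if

$$
K_f^2k_f^4+K_b^2k_b^4<9/4 .
\tag{7}
$$

All coprime pairs thus occur in the Gaussian theory once $K_f$ and $K_b$ are small enough, which requires longer-ranged repulsion. For $K_f=1\le K_b$, only $k=(1,\pm1)$ is possible.

*Phase separation.* Positivity of $B$ ensures only local stability. The homogeneous state is the ground state only if the tangent plane of $e$ lies below $e$ at all densities. Otherwise two phases, 1 and 2, coexist. Let their densities differ by $\delta\rho_\alpha$, and let a wall between them cost an energy $\sigma>0$.

As $D\to0$ the domains become much longer than the walls. A configuration with $N_w$ walls then has energy

$$
E=\sigma N_w+\int_{\text{phase 2}}dY,\qquad dY=\Big[h+\sum_\alpha\delta\rho_\alpha V_\alpha(x)\Big]dx .
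\tag{8}
$$

Here $h$ is the difference of the grand-potential densities, including their small disorder-induced shifts. The function $Y$ is a Brownian motion with drift $h$ and variance $\tilde D=D(\sum_\alpha\zeta_\alpha\delta\rho_\alpha)^2$ per unit length. We assume the generic case $\tilde D\neq0$.

Equation (8) is the random-field Ising chain [12]. Measuring energies in units of $\sigma$ and lengths in units of $\ell_0=\sigma^2/\tilde D$ leaves the single parameter $h\sigma/\tilde D$, which fixes the volume fractions. At any fixed densities inside the two-phase region, therefore, $h=O(\tilde D/\sigma)$.

Suppose that species $\alpha$ is absent from phase 2, with its chemical potential strictly below the threshold for entering that phase. Its density at the center of a phase-2 domain of length $\ell$ is then of order $e^{-\kappa\ell}$, where $\kappa>0$ is a property of the clean system. Local fluctuations of $V$ strong enough to spoil this decay have density $e^{-\mathrm{const}/D}$, and excluding them does not affect the estimate below.

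To bound the probability of a long domain, take an interval of length $\ell$ with a flank of length $\ell_0$ on each side. Require that:

- on the interval, $Y$ stays within a strip of width $\sigma$;
- across each flank, $Y$ falls by more than $2\sigma$ and nowhere rises by $\sigma/2$.

Each flank then contains a point of phase 2. Otherwise, flipping it would gain more than $2\sigma$ at the cost of at most two walls. No phase-1 domain can lie between these two points, since it would cost $2\sigma$ and gain less. The whole interval is therefore in phase 2.

The flank conditions have a probability independent of $\ell$. The strip condition has probability $\propto e^{-\Gamma\ell}$ at large $\ell$, where $\Gamma$ is the lowest eigenvalue of the drift-diffusion operator with absorbing edges:

$$
\Gamma=\frac{h^2}{2\tilde D}+\frac{\pi^2\tilde D}{2\sigma^2}.
\tag{9}
$$

Now impose a phase twist on species $\alpha$. Use the trial state $e^{i\sum_jf(x_j)}\Psi_0$, where $\Psi_0$ is the ground state and $f'\propto1/\langle\rho_\alpha(x)\rangle$. This gives Leggett's bound [13] on the stiffness $\mathcal D_{\alpha\alpha}$. Keeping only the contribution of the event above to the disorder average, we find

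$$
\frac1{m_\alpha\mathcal D_{\alpha\alpha}}\ \ge\ \overline{\langle\rho_\alpha(x)\rangle^{-1}}\ \ge\ \mathrm{const}\times e^{(\kappa-\Gamma)\ell}\qquad\text{for all large }\ell .
\tag{10}
$$

Inside the two-phase region $\Gamma=O(D)$, which is smaller than $\kappa$ at weak disorder. Letting $\ell\to\infty$ shows that *the stiffness of species $\alpha$ is exactly zero*. No Luttinger parameter enters this argument. The insulator in fact extends beyond the clean coexistence line, at least up to $h\simeq\sqrt{2\kappa\tilde D}$.

If each species is missing from one of the two phases, both are localized. It remains to treat a species $\beta$ that is present in both phases.

The other species has a fixed number of particles in each puddle. The walls are pinned by forces of order $\sqrt D$, while the spring constant of a whole domain is of order $1/\ell_0\propto D$. Long waves therefore see fixed segments with coefficients $A_{\beta\beta}$ and $B_{\beta\beta}$. For segments in series, $A_{\beta\beta}$ and $1/B_{\beta\beta}$ are averaged over length, so

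$$
K_{\rm eff}^2=\frac{\langle B_{\beta\beta}^{-1}\rangle}{\langle A_{\beta\beta}\rangle}.
$$

This is a weighted mean of the values of $(A_{\beta\beta}B_{\beta\beta})^{-1}$ in the two phases. Species $\beta$ is superfluid if $K_{\rm eff}>3/2$ and localized otherwise.

*Phase diagram.* We first consider weak coupling, where the healing length $\xi_h=1/(m_bv_b)$ contains many particles of each species. The energy density is

$$
e=\frac{\pi^2\rho_f^3}{6m_f}+\frac{U_b\rho_b^2}{2}+U\rho_f\rho_b .
$$

The Bogoliubov correction has relative size $1/K_b=1/(\pi\rho_b\xi_h)$. The term of second order in $U$ is at most $U^2\rho_f/(2U_b\xi_h)$ in magnitude, which is of relative order $1/(\rho_f\xi_h)$. Both vanish as $K_b\to\infty$ at fixed $g$, $y$ and $t$, since $\rho_f\xi_h=\sqrt{K_b/t}/(\pi y|g|)$.

Phase separation in this energy density is known [9], and we rederive it in the form we need. In terms of the scaled densities $n=1/g^2\propto\rho_f$ and $b=yn\propto\rho_b$, we have $e\propto n^3/6+b^2/2\pm nb$, with the upper sign for repulsion. Minimizing over $b\ge0$ at boson chemical potential $\mu$ gives $b=(\mu\mp n)_+$ and

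$$
w(n)=\frac{n^3}{6}-\frac{(\mu\mp n)_+^2}{2},
$$

where $x_+=\max(x,0)$. We have $w''=n-1$ where $b>0$, and $w''=n$ elsewhere. So $w$ is concave on at most one interval, and its convex envelope has at most one straight segment. The ends of that segment are the coexisting phases.

For repulsion there are two cases:

- If $\mu>3/2$, the segment joins $(n,b)=(0,\mu)$ to $(3/2,\mu-3/2)$. Bosons are present in both phases.
- If $0<\mu<3/2$, it joins $(0,\mu)$ to $(n_0,0)$, with $n_0^3=3\mu^2/2$. Both phases are pure, and these segments fill the triangle $n+b<3/2$.

For attraction there are also two cases:

- If $\mu>0$, the segment joins $(0,\mu)$ to $(3/2,\mu+3/2)$. Bosons are present in both phases, and $y>1$.
- If $-1<\mu<0$, it joins a boson-free phase with $n<|\mu|$ to a mixed phase, and $y<1$.

In the last case the mixed phase has fermion chemical potential $\mu_f=n^2/2-b$ and pressure $n^3/3+b^2/2-nb$. The boson-free phase has pressure $(2\mu_f)_+^{3/2}/3$. For $\mu_f\le0$, equating the pressures gives $n=3y(2-y)/2$, which requires $y\ge2/3$. For $\mu_f>0$, squaring gives

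$$
12n^2-(12+36y-9y^2)\,n+32y=0 ,
$$

whose smaller root has negative pressure and is spurious. The mixture thus separates for $g^2>g_c^2$, where

$$
\frac1{g_c^2}=
\begin{cases}
3/2, & U>0,\ \text{or } U<0 \text{ and } y\ge1,\\[2pt]
3y(2-y)/2, & U<0,\ \ 2/3\le y\le1,\\[2pt]
\dfrac{12+36y-9y^2+\sqrt{3(6-y)(2-3y)^3}}{24}, & U<0,\ \ y\le2/3 .
\end{cases}
\tag{11}
$$

One of the coexisting phases is free of bosons precisely when $y<y_*$, where

$$
y_*=\tfrac32g^2-1\quad(U>0),\qquad y_*=1\quad(U<0).
\tag{12}
$$

In each case a missing species lies strictly below its threshold, so Eq. (10) applies.

The fermions are localized throughout the two-phase region. Either they are missing from one phase, or they have $K_{\rm eff}=1$. The bosons are localized for $y<y_*$, and have $K_{\rm eff}\gg1$ for $y>y_*$. In the homogeneous region, every harmonic with $k_b\ne0$ has $X\ge2K_b\gg3$, so only $X_f$ matters. This establishes the weak-coupling part of Table I.

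As an example, take repulsion with $g^2=0.9$ and $y=0.2$. CZS predict superfluid bosons, whereas the ground state is a BFG however large $K_b$ is.

The LL also shrinks. In Ref. [2] it exists for every $t$, sufficiently close to $|g|=1$. For repulsion, Eq. (11) requires $s^2\ge1/3$. Since $X_f$ decreases with $s$, Eq. (6) then allows $X_f>3$ only for $t<(\sqrt3+3\sqrt2)/5\simeq1.19$.

We next consider strong repulsion, with equal masses $m$ and $U,U_b\to\infty$ at fixed $r=U/U_b$. The total density $\rho$ behaves as that of free fermions. The ordering of the species is governed by the XXZ chain [14]

$$
H_s=-J\sum_i\big[c_i^\dagger c_{i+1}+\mathrm{h.c.}+n_i+n_{i+1}-2(1-r)\,n_in_{i+1}\big].
$$

Here $J\propto1/U$ is positive, and $n_i=c_i^\dagger c_i$ equals one if the $i$th particle is a boson. The anisotropy is $1-r$. For $r>2$ the chain is an Ising ferromagnet. The two pure phases then coexist, and Eq. (10) gives a puddle BFG.

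For $0<r<2$ the mixture is homogeneous. To bound $X$, note that $(k\cdot C^{-1}k)^{-1}=\min_{k\cdot w=1}w\cdot Cw$ is superadditive in $C$. Inserting this in Eq. (3) gives

$$
X(k)\le2\sqrt{(k\cdot A^{-1}k)(k\cdot B^{-1}k)} .
$$

For $k=(1,1)$, Galilean invariance gives $k\cdot A^{-1}k=\pi\rho/m$. The compressibility gives $k\cdot B^{-1}k=m/(\pi\rho)+O(1/U)$. Hence $X(1,1)\le2+O(1/U)$, and the total density is always pinned.

The remaining mode has fixed total density and no total current, so it is the mode of $H_s$. As the densities approach equality, its Luttinger parameter is [15]

$$
K_{(1,1)}=\frac{\pi}{2\arccos(r-1)} .
$$

This exceeds $3/2$ for $3/2<r<2$, which completes Table I. The contact Hamiltonian (1) thus realizes a composite glass in a controlled limit. In this window the exact exponents $X_f$ and $X_b$ both exceed 3, so the CZS criterion fails even with exact input.

Finally, we return to the $^{87}$Rb-$^{40}$K mixture of Ref. [2], for which $\rho_f=3\rho_b$ and $t\simeq6.52K_b$. We adopt the approximation made there,

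$$
e=e_f(\rho_f)+e_b(\rho_b)+U\rho_f\rho_b,
$$

where $e_f$ is the free-fermion energy density and $e_b$ the Lieb-Liniger one.

Compare the homogeneous state with a boson-free phase of fermion density $\rho_f+\delta$, choosing $\delta=U\rho_b/e_f''$. The height of $e$ above the tangent plane at that point is

$$
\frac{\rho_b^2e_b''}{2}\Big[p-g^2\Big(1-\frac{\delta}{3\rho_f}\Big)\Big],\qquad p=\frac{2(\rho_be_b'-e_b)}{\rho_b^2e_b''}.
$$

For $|g|<1$ we have $|\delta|/\rho_f=|g|/(3\sqrt{K_bt})<0.131$. Homogeneity therefore requires $g^2\le1.046\,p$, for either sign of $U$. Also, $1+2ts+t^2\ge(t+s)^2$, so Eq. (6) implies

$$
X_f\le2+\frac{2g^2}{s(t+s)} .
$$

Appendix B bounds $p$ and $K_b$ in terms of $\gamma=m_bU_b/\rho_b$:

- For $\gamma\ge8$, we have $p<0.841$ and $t>6.5$. Then $g^2<0.88$ and $X_f<2.75$.
- For $6\le\gamma\le8$, we have $p<0.908$ and $t>9.5$. Then $g^2<0.95$ and $X_f<2.9$.

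So for $\gamma\ge6$ *the fermions are localized whenever the mixture is homogeneous*. The LL region in Fig. 1 of Ref. [2] then lies inside the two-phase region and is at best metastable. For harmonic tubes, $\gamma\ge6$ corresponds to lattice depths above about ten recoil energies, which includes both depths quoted in Ref. [2].

*Observables.* In $\mathrm G_k$ the stiffness matrix is $uu^T/(\pi\,u\cdot Au)$ and has rank one. Any persistent flow obeys

$$
k_fj_f+k_bj_b=0 ,
$$

so the drag ratio is a rational number that stays constant throughout the phase. The phase $\mathrm G_{(1,1)}$ is a counterflow superfluid [16] in which disorder, rather than a Mott gap, blocks the total current.

Bragg scattering in $\mathrm G_k$ shows a single sound mode, of velocity $\sqrt{u\cdot Bu/u\cdot Au}$, with fermion and boson weights in the ratio $k_b^2:k_f^2$. The LL has two such modes. Adding a boson shifts the pinned field when $k_b\neq0$. A composite glass therefore has no power-law peak in bosonic time-of-flight images, which distinguishes it from AG+SFB.

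The puddle BFG can be seen directly in density images, as domains of size $\sigma^2/\tilde D$. Their volume fractions change over a range $h\sim\tilde D/\sigma$, so the compressibility diverges as $1/D$. In the homogeneous BFG it tends to its finite clean value.

*Conclusion.* Weakly disordered Bose-Fermi mixtures have a family of composite glasses in addition to the three known phases. Their Bose-Fermi glass also extends to arbitrarily large $K_b$, through puddle formation. We have given the phase boundaries explicitly at weak and at strong coupling.

These are derivations within the standard low-energy descriptions, not mathematical theorems about Eq. (1). They rely on the pinning of a field by a relevant random harmonic, and on the domain-wall energy (8). At intermediate coupling, the clean matrices $A$ and $B$ and the coexistence curve are needed as input. We have not treated the coexistence of two mixed phases, which occurs in neither limit of Table I.

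*Appendix A: Eqs. (6) and (7).* For $W=\mathbb R^2$, the angular integral in Eq. (3) gives $X(k)=2k\cdot Mk$, with

$$
M=A^{-1/2}T^{-1/2}A^{-1/2},\qquad T=A^{-1/2}BA^{-1/2}=\begin{pmatrix}v_f^2&gv_fv_b\\ gv_fv_b&v_b^2\end{pmatrix}.
$$

Let $R=\sqrt{1+2ts+t^2}$. Then $\sqrt T=(T+v_fv_bs\,\mathbb 1)/(v_bR)$, and inverting this matrix gives Eq. (6).

To prove that Eq. (7) is necessary, put $a_\alpha=K_\alpha k_\alpha^2$ and

$$
\nu=\frac{a_f+a_bt-2|g|\sqrt{a_fa_bt}}{s}.
$$

Equation (6) gives $XR/2\ge\nu+a_ft+a_b$. Since $s^2+g^2=1$, the Cauchy-Schwarz inequality gives $\nu\ge|a_f-a_bt|$. Completing the square in two ways gives $\nu\ge sa_f$ and $\nu\ge sa_bt$. Hence

$$
(XR/2)^2\ge(a_f-a_bt)^2+(a_ft+a_b)^2+2st\,(a_f^2+a_b^2)=(a_f^2+a_b^2)R^2 .
$$

Thus $X<3$ requires Eq. (7).

Conversely, choose $t=a_f/a_b$ and let $g\to\mathrm{sgn}(k_fk_b)$. Then $\nu\to0$ and $X\to2\sqrt{a_f^2+a_b^2}$. At the same time $u\cdot Bu=v_bs\nu/(K_fK_b)\to0$, so $K_k\to\infty$. Both conditions for $\mathrm G_k$ are eventually met if Eq. (7) holds.

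*Appendix B: Lieb-Liniger bounds.* We use the Bethe-ansatz solution [17]. Let $c=m_bU_b$ and $\mathcal K(q)=c/[\pi(c^2+q^2)]$, and let $Z$ solve

$$
Z(q)=1+\int_0^L\mathcal K(q-q')Z(q')\,dq' .
$$

With $z=Z(0)=Z(L)$ and $F=\int_0^LZ\,dq$, one has

$$
\rho_b=\frac F{2\pi},\qquad K_b=z^2,\qquad e_b''=\frac{\pi^2\rho_b}{m_bz^4}.
$$

Let $\mathcal R\ge0$ be the resolvent kernel of this equation. Then $\partial_LZ(q)=z\,\mathcal R(q,L)$ and $1+\int_0^L\mathcal R(q,L)\,dq=z$. It follows that $dF/dL=z^2$ and $dz/dL=z\,\mathcal R(0,L)$. Moreover,

$$
\mathcal R(0,L)=\mathcal K(L)+\int_0^L\mathcal K(q)\mathcal R(q,L)\,dq
$$

lies between $z\mathcal K(L)$ and $z\mathcal K(0)$. Since $Z\ge1$ implies $L\le F$, we obtain

$$
\mathcal K(F)\le\frac{dz}{dF}\le\frac1{\pi c}.
$$

Integrating the lower bound gives

$$
z\ge1+\frac1\pi\arctan\frac{2\pi}\gamma .
\tag{13}
$$

Integrating the upper bound gives $z(x\rho_b)\ge z(\rho_b)\,[1-\epsilon(1-x)]$ for $0\le x\le1$, where $\epsilon=2/(\gamma z)$. Using $\rho_be_b'-e_b=\int_0^{\rho_b}\rho\,e_b''(\rho)\,d\rho$, we find for $\epsilon<1$

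$$
p\le2\int_0^1\frac{x^2\,dx}{[1-\epsilon(1-x)]^4}=\frac{2}{3(1-\epsilon)} .
\tag{14}
$$

The lower bound on $\gamma z$ from Eq. (13) increases with $\gamma$. It exceeds $7.54$ at $\gamma=6$ and $9.69$ at $\gamma=8$. Equation (14) then gives $p<0.908$ for $\gamma\ge6$, and $p<0.841$ for $\gamma\ge8$. For $\gamma\le8$, Eq. (13) also gives $K_b>1.46$, and hence $t>9.5$.

---

[1] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988).

[2] F. Crépin, G. Zaránd, and P. Simon, Phys. Rev. Lett. **105**, 115301 (2010).

[3] F. Crépin, G. Zaránd, and P. Simon, Phys. Rev. A **85**, 023625 (2012).

[4] M. Jones, I. V. Lerner, and I. V. Yurkevich, arXiv:1709.07380.

[5] E. Burovski, G. Orso, and T. Jolicoeur, Phys. Rev. Lett. **103**, 215301 (2009).

[6] E. Plamadeala, M. Mulligan, and C. Nayak, Phys. Rev. B **90**, 241101 (2014); C. Murthy and C. Nayak, Phys. Rev. Lett. **124**, 136801 (2020).

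[7] V. Kagalovsky, I. V. Lerner, and I. V. Yurkevich, Phys. Rev. B **95**, 205122 (2017).

[8] E. Orignac and T. Giamarchi, Phys. Rev. B **56**, 7167 (1997); Y.-Z. Chou, Phys. Rev. B **99**, 045125 (2019); G. Shavit and Y. Oreg, Phys. Rev. Lett. **123**, 036803 (2019).

[9] K. K. Das, Phys. Rev. Lett. **90**, 170403 (2003); F. M. Marchetti, T. Jolicoeur, and M. M. Parish, Phys. Rev. Lett. **103**, 105304 (2009); W.-B. He, Y. Zhang, and T. Busch, arXiv:2612.06792.

[10] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).

[11] E. Altman, Y. Kafri, A. Polkovnikov, and G. Refael, Phys. Rev. B **81**, 174528 (2010).

[12] D. S. Fisher, P. Le Doussal, and C. Monthus, Phys. Rev. E **64**, 066107 (2001).

[13] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[14] H. Hu, L. Guan, and S. Chen, arXiv:1510.03369; F. Deuretzbacher *et al.*, arXiv:1611.04418.

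[15] T. Giamarchi, *Quantum Physics in One Dimension* (Clarendon Press, Oxford, 2004).

[16] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).

[17] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).
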